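\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\oct}{\mathcal{O}}
\newcommand{\mouf}{\mathbb{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Moufang sets of mixed type $\F_4$:\\ classification and the Kneser--Tits problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Moufang sets obtained by Galois descent from the mixed groups $\F_4(k,\ell)$, and we determine all isomorphisms between them. The root groups generate the full group of rational points if $[\ell:k]\le 4$ or $[k:\ell^2]\le 2$. For every other pair of degrees, we give an example in which they do not.
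\end{abstract}

\section{Introduction}

A Moufang set is a building of rank one together with a system of root groups. The notion goes back to Tits \cite{Tits92}, and the basic examples come from simple algebraic groups of relative rank one. In characteristic $2$, further examples come from the mixed groups $\F_4(k,\ell)$, where $k$ and $\ell$ are fields with $\ell^2\le k\le\ell$. For finite $\ell/k$, these groups belong to the theory of exotic pseudo-reductive groups \cite{CGP,CP}.

Callens and De Medts \cite[Theorem 6.2]{CD} constructed such Moufang sets from an octonion algebra $\oct$ over $k$ whose ``mixed'' norm is anisotropic. They chose a particular Galois involution and described its Moufang set by a computer calculation, extending the formulas of De Medts and Van Maldeghem \cite{DVM} for the algebraic case. M\"uhlherr and Weiss \cite{MW} later used Tits quadrangles to compute structure maps for several exceptional Tits indices, including $\F_{4,1}^{21}$.

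The theorem of \cite{CD} is an existence theorem. It does not say whether other Galois actions give other Moufang sets, when two of these Moufang sets are isomorphic, or whether the group $G^\dagger$ generated by the root groups is the whole group $G$ of fixed points. We answer these three questions, for finite and infinite degrees alike. Every Galois form of rank one comes from an octonion algebra, possibly after replacing $(k,\ell)$ by $(\ell^2,k)$. A complete invariant of the abstract Moufang set is the semisimilarity class of the quadratic space $W=\ell+\oct^0$, where $\oct^0$ is the space of elements of trace zero. Finally, the equality $G=G^\dagger$ holds for all examples with given degrees $[\ell:k]$ and $[k:\ell^2]$ if and only if
\[ [\ell:k]\le 4\quad\text{or}\quad [k:\ell^2]\le 2 . \]

The last question is the Kneser--Tits problem for these groups. Its answer is positive for isotropic algebraic groups of type $\F_4$ (see \cite{Gille}) and for the rank two forms of the mixed groups \cite{DM}. To our knowledge, ours are the first counterexamples of type $\F_4$.

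Our starting point is a description of the root group by a differential equation, which needs neither coordinates nor a computer. The reduction of the Kneser--Tits problem to similarity factors is modelled on \cite{Merk,PTW}. The counterexample uses a generic sum of three quaternionic pieces, a device used for algebras with involution in \cite{QT}.

Section~\ref{se:setup} collects the known facts that we use. We construct the Moufang sets in section~\ref{se:constr} and determine their isomorphisms in section~\ref{se:iso}. Section~\ref{se:galois} shows that they account for all Galois forms of rank one. Section~\ref{se:KT} treats the Kneser--Tits problem and ends with our main result, Theorem~\ref{th:main}. Section~\ref{se:alg} returns to the embedding question raised at the end of \cite{CD}, whose negative answer is implicit in work of Hoffmann \cite{Hof}.

\section{Setup}\label{se:setup}

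Unless stated otherwise, fields are infinite and of characteristic $2$. Products of permutations are read from left to right.

\subsection{Moufang sets}

We refer to \cite{DS} for the following. Let $(U,+)$ be a group, not necessarily abelian, and let $\tau$ be an involution of $X=U\cup\{\infty\}$ interchanging $0$ and $\infty$. For $u\in U$, let $\alpha_u$ fix $\infty$ and map $x\in U$ to $x+u$. Put $U_\infty=\{\alpha_u\mid u\in U\}$, $U_0=U_\infty^\tau$ and $U_u=U_0^{\alpha_u}$. The system $\mouf(U,\tau)=(X,(U_x)_{x\in X})$ is a \emph{Moufang set} if $U_x^g=U_{g(x)}$ for all $x$ and all $g$ in the \emph{little projective group} $G^\dagger=\langle U_x\mid x\in X\rangle$. In that case $G^\dagger$ is doubly transitive. For $u\neq0$, the permutation
\begin{equation}\label{eq:mu}
\mu_u=\alpha_{\tau(-u)}^\tau\,\alpha_u\,\alpha_{-\tau(u)}^\tau
\end{equation}
is the unique element of $U_0\alpha_uU_0$ that interchanges $0$ and $\infty$, and $\mu_u^{-1}=\mu_{-u}$. The stabilizer $H^\dagger$ of $0$ and $\infty$ in $G^\dagger$ is generated by the products $\mu_u\mu_v$. An \emph{isomorphism} of Moufang sets is a bijection that transports root groups to root groups.

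\subsection{Octonion algebras}

Let $C$ be an octonion algebra, with norm $\N$, trace $\T$ and bilinear form $\langle x,y\rangle=\T(\ov xy)$. The subspace $C^0=\ker\T$ contains the scalars, and they form its radical. Any two elements of $C$ generate an associative subalgebra, and
\begin{equation}\label{eq:oct}
\begin{gathered}
\ov x(xy)=\N(x)y=(yx)\ov x,\qquad (xy)(zx)=x(yz)x,\\
xyx=\langle x,\ov y\rangle x+\N(x)\ov y .
\end{gathered}
\end{equation}
The associator is alternating, and hence symmetric. There is an orthogonal \emph{Cayley--Dickson decomposition} $C=L\oplus Li_1\oplus Li_2\oplus Li_3$, with $L$ a quadratic \'etale subalgebra and $i_3=i_1i_2$; we put $i_0=1$. See \cite[Chapter 1]{SV} for all this. We also need four standard facts.
\begin{compactenum}[(O1)]
\item If $s\ne0$ and $\N(s)=0$, then the kernels of $x\mapsto sx$ and $x\mapsto xs$ are $\ov sC$ and $C\ov s$. They are totally isotropic of dimension $4$.
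\item If two octonion algebras over the same field have isometric subspaces of dimension at least $5$, then they are isomorphic, and the given isometry extends to an isometry of the algebras. (The norms are isometric by the Hauptsatz, and Witt's extension theorem applies; see \cite{EKM}.)
\item Every isometry of $C^0$ is a product of reflections $\rho_y\colon x\mapsto x+\langle x,y\rangle y/\N(y)$ with $y\in C^0$; see \cite[Chapter II]{Die}.
\item A linear map that commutes with all right multiplications by elements of $C^0$ is a scalar. (These multiplications represent the Clifford algebra of $L^\perp$, which is central simple of dimension $64$.)
\end{compactenum}

\subsection{Algebraic groups of type $\F_4$}

Let $\bG$ be the isotropic algebraic group of type $\F_4$ attached to $C$. We use the following result of \cite{DVM}, read as a statement about algebraic groups. In this form it consists of rational identities, and $C$ need not be a division algebra.

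\begin{theorem}\label{th:DVM}
The group $\bG$ has opposite parabolic subgroups $\bP=\bM\bU$ and $\bP^-$, with common Levi subgroup $\bM$ of type $\B_3$, and a rational involution $\tau$ interchanging them, such that
\[ \bU=\{(a,b)\in C\times C\mid \N(a)=\T(b)\},\quad (a,b)+(c,d)=(a+c,\,b+d+\ov ca). \]
Identify $\bU$ with the big cell of the variety of conjugates of $\bP$, so that $\bP^-=0$ and $\bP=\infty$. Then $\tau(a,b)=(ab^{-1},b^{-1})$ whenever $\N(b)\ne0$.
\end{theorem}

A \emph{related pair} from $C$ to an octonion algebra $C'$ is a pair $h=(\varphi,\psi)$ of linear bijections $C\to C'$ such that
\[ \psi(\ov ca)=\ov{\varphi(c)}\,\varphi(a)\quad\text{for all }a,c\in C. \]
Its \emph{multiplier} is the scalar $\nu=\psi(1)$. Taking $c=a$, $c=1$, $a=1$ and $c=a\ov b$, we find
\begin{equation}\label{eq:pair}
\begin{gathered}
\N(\varphi(a))=\nu\N(a),\qquad \psi(\ov b)=\ov{\psi(b)},\qquad \N(\psi(b))=\nu^2\N(b),\\
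\varphi(a)\ov{\psi(b)}=\nu\,\varphi(a\ov b).
\end{gathered}
\end{equation}
(The last identity is obtained for $\N(a)\neq0$ and extends by linearity.) So $h(a,b)=(\varphi(a),\psi(b))$ is an isomorphism $\bU\to\bU'$.

For $y\in C^0$ with $\N(y)\ne0$, the map $h_y(a,b)=(ay,yby)$ is a related pair by \eqref{eq:oct}, and its second component acts on $C^0$ as $\N(y)\rho_y$. For a scalar $\lambda$ we get the \emph{dilation} $h_\lambda(a,b)=(\lambda a,\lambda^2b)$. By \eqref{eq:pair}, every related pair satisfies
\begin{equation}\label{eq:htau}
h(\tau(u))=h_\nu\bigl(\tau(h(u))\bigr).
\end{equation}
For $w\in C^0$ with $\N(w)\neq 0$, we write $\mu_w$ for the element \eqref{eq:mu} of $\bG$ with $u=(0,w)$.

\begin{lemma}\label{le:levi}
We have $\mu_w=\tau h_w$; in particular $\mu_1=\tau$. The group $\bM$ acts faithfully on $\bU$ as the group of all related pairs from $C$ to itself.
\end{lemma}
\begin{proof}
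Put $b_1=b^{-1}+w^{-1}$, $b_2=b_1^{-1}+w$ and $b_3=b_2^{-1}+w^{-1}$. On a dense open set,
\[ \mu_w(a,b)=\bigl((((ab^{-1})b_1^{-1})b_2^{-1})b_3^{-1},\ b_3^{-1}\bigr). \]
In an associative algebra of characteristic $2$ we have
\[ b_1=w^{-1}(b+w)b^{-1},\qquad b_2=w(b+w)^{-1}w,\qquad b_3=w^{-1}bw^{-1}, \]
so that $b^{-1}b_1^{-1}b_2^{-1}b_3^{-1}=b^{-1}w$. Passing from an element to its right multiplication preserves sums and inverses, so this identity also holds for right multiplications. Hence $\mu_w(a,b)=((ab^{-1})w,wb^{-1}w)$. Thus $\tau\mu_w$, which lies in $\bP\cap\bP^-=\bM$, acts as $h_w$.

A related pair gives an isometry $\nu^{-1}\psi$ of $C^0$. If this isometry is trivial, then the pair is a dilation, by \eqref{eq:pair} and (O4). By (O3), the related pairs are therefore generated by the $h_w$ and form a group of dimension $21+1$. The group $\bM$ is connected of dimension $22$, and it acts faithfully on $\bU$ because $\bG$ is adjoint.
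\end{proof}

\subsection{Pairs of fields}

From now on $\ell^2\le k\le\ell$, $\oct$ is an octonion algebra over $k$, and
\[ C=\oct\otimes_k\ell,\qquad W=W(\oct,\ell)=\ell+\oct^0\subseteq C^0 . \]
The norm makes $W$ a quadratic space over $k$, with radical $\ell$ and $\dim_kW/\ell=6$. It spans $C^0$ over $\ell$.

Let $W'=W(\oct',\ell')$ be another such space, over $(k',\ell')$. A \emph{semisimilitude} is an additive bijection $g\colon W\to W'$ for which there are an isomorphism $\sigma\colon\ell\to\ell'$ with $\sigma(k)=k'$ and a \emph{multiplier} $\nu\in\ell'^\times$ such that
\[ g(xw)=\sigma(x)g(w),\qquad g(\lambda)=\nu\sigma(\lambda),\qquad \N(g(w))=\nu^2\sigma(\N(w)) \]
for all $x\in k$, $\lambda\in\ell$ and $w\in W$. It is a \emph{similitude} if $\sigma$ is the identity.

Let $\mathcal D$ be the set of $k$-derivations of $\ell$; their common kernel is $k$. Each $D\in\mathcal D$ extends to a derivation of $C$ that vanishes on $\oct$. It commutes with conjugation, and $D\N(x)=\langle x,Dx\rangle$. An $\ell$-subspace of $C$ that is stable under $\mathcal D$ is spanned by elements of $\oct$, as one sees by applying $\mathcal D$ to its reduced echelon basis.

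\section{Construction of the Moufang sets}\label{se:constr}

\subsection{The group $U$}

For $(a,b)\in\bU(\ell)$ and $D\in\mathcal D$, put $\theta_D(a,b)=Db+\ov a\,Da$. We define
\[ U=U(\oct,\ell)=\{u\in\bU(\ell)\mid \theta_D(u)\in\ell\text{ for all }D\in\mathcal D\}. \]
To solve these equations, choose a Cayley--Dickson decomposition $\oct=\bigoplus_p Ki_p$ and let $L=K\otimes_k\ell$. For $a=a_0+a_1+a_2+a_3$ with $a_p\in Li_p$, put
\[ f(a)=\sum_{p<q}\ov{a_p}\,a_q\in L^\perp . \]
By orthogonality, $\ov xy=\ov yx$ for $x\in Li_p$ and $y\in Li_q$ with $p\ne q$.

\begin{lemma}\label{le:U}
The set $U$ is a subgroup of $\bU(\ell)$, and
\[ U=\{(a,b)\in\bU(\ell)\mid b+f(a)\in L+\oct\}. \]
The projection $U\to C$, $(a,b)\mapsto a$, is onto. Its kernel $\{0\}\times W$ is the center of $U$, and the commutator subgroup of $U$ is $\{0\}\times\ell$.
\end{lemma}
\begin{proof}
We have $\theta_D((a,b)+(c,d))=\theta_D(a,b)+\theta_D(c,d)+\langle a,Dc\rangle$. So $\theta_D$ is a homomorphism to $C/\ell$, and $U$ is a subgroup.

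Next, $Df(a)=\sum_{p\ne q}\ov{a_p}\,Da_q\equiv\ov a\,Da \pmod L$, and $\theta_D(a,b)$ has trace $D(\T(b)+\N(a))=0$. Since $L\cap C^0=\ell$, it follows that $\theta_D(a,b)\in\ell$ if and only if $D(b+f(a))\in L$. This gives the second description of $U$.

For any $a$, choose $z\in L$ with $\T(z)=\N(a)$; then $(a,f(a)+z)\in U$. The kernel of the projection is $\{0\}\times((L+\oct)\cap C^0)=\{0\}\times W$. Finally, the commutator of $(a,b)$ and $(c,d)$ is $(0,\langle a,c\rangle)$.
\end{proof}

\subsection{The permutation $\tau$}

\begin{lemma}\label{le:tau}
Let $(a,b)\in U$ and $D\in\mathcal D$. Put $s=a\ov b$, $n=\N(b)$ and $\lambda=\theta_D(a,b)$. Then
\begin{equation}\label{eq:key}
\ov s\,Ds+n\,D\ov b+(Dn)\,b=n\lambda .
\end{equation}
If $n\ne0$, then $\tau(a,b)\in U$.
\end{lemma}
\begin{proof}
Put $x=Da$ and $y=\ov ax$. Then $Db=y+\lambda$ and $Ds=x\ov b+a\ov y+\lambda a$. By \eqref{eq:oct} and $\N(a)=\T(b)$, we have $a\ov y=\T(y)a+\T(b)x$ and
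\begin{align*}
(b\ov a)(x\ov b)&=byb+\T(b)(b\ov a)x,\\
(b\ov a)(a\ov y)&=\T(y)\T(b)b+\T(b)(b\ov a)x,\\
(b\ov a)(\lambda a)&=\lambda\T(b)b .
\end{align*}
We add these equations and substitute $byb=(\langle b,y\rangle+\T(y)\T(b))b+n\ov y$. This gives $\ov s\,Ds=\langle b,y+\lambda\rangle b+n\ov y$, which is \eqref{eq:key}.

If $n\neq0$, then $\tau(a,b)=(s/n,\ov b/n)$. Since $\N(s)=n\T(b)$, we get
\[ \theta_D(\tau(a,b))=n^{-2}\bigl(nD\ov b+(Dn)\ov b+\ov s\,Ds+(Dn)\T(b)\bigr)=\lambda/n\in\ell. \qedhere \]
\end{proof}

\begin{theorem}\label{th:constr}
The space $W$ is anisotropic if and only if $\N(b)\ne0$ for all non-zero $(a,b)\in U$. In that case, $\mouf(\oct,\ell):=\mouf(U,\tau)$ is a Moufang set.
\end{theorem}
\begin{proof}
One implication is clear, since $\{0\}\times W\subseteq U$. For the other, let $(a,b)\in U$ be non-zero with $\N(b)=0$. It suffices to find a totally isotropic $\ell$-subspace $I\ne0$ of $C^0$ with $D(I)\subseteq I+\ell$ for all $D$. Indeed, $I+\ell$ is then stable under $\mathcal D$, so it contains some $y\in\oct^0\setminus k$. For suitable $\lambda\in\ell$, the element $y+\lambda\in I$ is a non-zero isotropic vector of $W$.

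\emph{Case 1: $b=0$ or $a\ov b\ne0$.} There is an $s\ne0$ with $\N(s)=0$ and $\ov s\,Ds=0$ for all $D$. If $a\ov b\neq0$, take $s=a\ov b$ and use \eqref{eq:key}. If $b=0$, take $s=a$; then $\ov a\,Da$ is a scalar of norm $0$. Now let $I=\{y\in C^0\mid sy=0\}$. By (O1), $I$ is non-zero and totally isotropic, and $Ds=sw$ for some $w\in C$. For $y\in I$, the linearization of \eqref{eq:oct} gives
\[ s\,Dy=(Ds)y=(sw)\ov y=\langle w,y\rangle s+(sy)\ov w=\langle w,y\rangle s . \]
Hence $Dy\in I+\ell$.

\emph{Case 2: $b\ne0$ and $a\ov b=0$.} Then $\T(b)=\N(a)=0$, so $\ov b=b$, and $a=zb$ for some $z$ by (O1). Write $Db=\ov a\,Da+\lambda$. From $0=D(ab)=(Da+\lambda z)b$ we get $Da=\lambda z+wb$ for some $w$. Therefore
\[ \ov a\,Da=(b\ov z)(\lambda z+wb)=\lambda\N(z)b+b(\ov zw)b\in\ell b, \]
and we can take $I=\ell b$.

Now let $W$ be anisotropic. By Lemma~\ref{le:tau}, the subgroup $E=\langle U,\tau\rangle$ of $\bG(\ell)$ preserves $X=U\cup\{\infty\}$. The stabilizer of $\infty$ in $E$ lies in $\bP(\ell)$, so it normalizes $\bU(\ell)$. It therefore normalizes $U$, which is the stabilizer of $X$ in $\bU(\ell)$. So the conjugate $U_\infty^g$, for $g\in E$, depends only on $g(\infty)$. This is the axiom for a Moufang set.
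\end{proof}

\begin{remark}
In \cite{CD}, the space $L+\oct$ is called $\oct_{\mathrm{mixed}}$, and the coordinates used are $(a,\,b+\N(a)+f(a))$. In these coordinates, the group law involves only the $L$-component of $\ov ac$, and Theorem~\ref{th:constr} gives the formulas of \cite[Theorem 6.2]{CD}. (In the arXiv text, the term $\alpha\beta\ov{x_4}y_4$ should be read as $\alpha\beta x_4\ov{y_4}$, both in the octonion product and in the group law.)
\end{remark}

\section{Isomorphisms}\label{se:iso}

The first two lemmas do not assume that $W$ is anisotropic.

\begin{lemma}\label{le:rigid}
Let $\delta$ be an $\ell$-linear derivation of $C$, and let $\varepsilon\in\ell$. If $\delta(x)\in\varepsilon x+\ell$ for all $x\in C^0$, then $\delta=0$ and $\varepsilon=0$.
\end{lemma}
\begin{proof}
Let $x\in Li_p$ and $y\in Li_q$ be anisotropic, with $p,q\in\{1,2,3\}$ distinct. Write $\delta(x)=\varepsilon x+\lambda$ and $\delta(y)=\varepsilon y+\lambda'$. Then $\delta(xy)=\lambda y+\lambda'x$ lies in $\varepsilon xy+\ell$. As $1,x,y,xy$ are linearly independent, $\varepsilon=\lambda=\lambda'=0$. Such elements $x$ generate $C$.
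\end{proof}

\begin{lemma}\label{le:lift}
Let $\oct'$ be a second octonion algebra over $k$, and let $h=(\varphi,\psi)$ be a related pair from $C$ to $C'$ with $\psi(W)=xW'$ for some $x\in\ell^\times$. Then $x\in k$ and $h(U)=U'$. If moreover $\varphi(1)=1$, then $\varphi=\psi$ restricts to an isomorphism $\oct\to\oct'$.
\end{lemma}
\begin{proof}
Let $D\in\mathcal D$. The maps $\delta_1=\varphi D\varphi^{-1}+D$ and $\delta_2=\psi D\psi^{-1}+D$ on $C'$ are $\ell$-linear, and
\begin{equation}\label{eq:inf}
\delta_2(\ov ca)=\ov{\delta_1(c)}\,a+\ov c\,\delta_1(a).
\end{equation}
For $w\in W'$ we have $\psi D\psi^{-1}(xw)\in\ell$ and $D(xw)\in(Dx)w+\ell$. Hence $\delta_2(w)\in\varepsilon w+\ell$ for all $w\in C'^0$, where $\varepsilon=Dx/x$.

Put $y=\delta_1(1)$. The maps $a\mapsto ay$ and $b\mapsto\ov yb+by$ also satisfy \eqref{eq:inf}, by the symmetry of the associator, and the second one maps $C'^0$ to $\ell$. Subtracting them from $\delta_1$ and $\delta_2$, we obtain a solution of \eqref{eq:inf} whose first member vanishes at $1$. Taking $c=1$ and $a=1$ shows that its two members are one and the same derivation. By Lemma~\ref{le:rigid},
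\[ Dx=0,\qquad \delta_1(a)=ay,\qquad \delta_2(b)=\ov yb+by . \]
As $D$ was arbitrary, $x\in k$. For $u\in\bU(\ell)$ with $h(u)=(a,b)$, we now have
\[ \psi(\theta_D(u))=\theta_D(a,b)+\ov yb+by+\N(a)y=\theta_D(a,b)+\langle y,b\rangle . \]
Since $\psi(\ell)=\ell$, this proves $h(U)=U'$.

If $\varphi(1)=1$, then $\varphi=\psi$ is an isomorphism of algebras and $y=0$. So $\varphi$ commutes with every $D$, and $\varphi(\oct)=\oct'$.
\end{proof}

Let $H=H(\oct,\ell)$ be the group of related pairs from $C$ to $C$ with $\psi(W)=W$.

\begin{theorem}\label{th:iso}
Let $\mouf(\oct,\ell)$ and $\mouf(\oct',\ell')$ be as in Theorem~\ref{th:constr}.
\begin{compactenum}[\rm(i)]
\item An isomorphism between them that fixes $0$ and $\infty$ restricts to a semisimilitude $W\to W'$.
\item Up to a factor in $k'^\times$, every semisimilitude arises in this way.
\item The automorphisms of $\mouf(\oct,\ell)$ that fix $0$ and $\infty$ and restrict to a scalar in $k^\times$ are the dilations. Those that restrict to a similitude are the elements of $H$.
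\end{compactenum}
\end{theorem}
\begin{proof}
(i) Such an isomorphism $h$ is a group isomorphism $U\to U'$, and it conjugates $\mu_u$ to $\mu_{h(u)}$. By Lemma~\ref{le:U}, it induces additive bijections $\varphi\colon C\to C'$ and $g\colon W\to W'$ with $g(\ell)=\ell'$. Put $\nu=g(1)$. By Lemma~\ref{le:levi}, $h$ conjugates $h_w=\mu_1\mu_w$ to $\mu_\nu\mu_{g(w)}=h_\nu^{-1}h_{g(w)}$. Hence
\begin{equation}\label{eq:cliff}
\varphi(aw)=\nu^{-1}\varphi(a)g(w)\qquad(a\in C,\ w\in W).
\end{equation}
It follows that $\sigma=\nu^{-1}g|_\ell$ is a field isomorphism, that $\varphi$ is $\sigma$-semilinear, and that $g(xw)=\sigma(x)g(w)$ for $x\in k$. Since $k'=\{\lambda\in\ell'\mid\lambda W'\subseteq W'\}$, we get $\sigma(k)\subseteq k'$, and equality holds by symmetry. Applying \eqref{eq:cliff} to $(aw)w=\N(w)a$ gives $\N(g(w))=\nu^2\sigma(\N(w))$.

(ii) By transport of structure, we may assume that $g$ is a similitude. It extends $\ell$-linearly to $C^0$, and $\nu^{-1}g$ is an isometry $C^0\to C'^0$. By (O2) and (O3), composing an isomorphism $C\to C'$ with suitable maps $h_y$ gives a related pair $h$ with $\psi|_W=xg$ for some $x\in\ell^\times$. By Lemma~\ref{le:lift}, $x\in k$ and $h(U)=U'$. Dilations preserve $U'$ by the same lemma, so \eqref{eq:htau} shows that $h$ is an isomorphism of Moufang sets.

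(iii) Suppose that $g$ is a scalar in $k^\times$. Then $\varphi$ is a scalar by \eqref{eq:cliff} and (O4), and after composing with a dilation we may assume $\varphi=1$. Considering commutators, we get $g=1$, so $h$ commutes with $\mu_1=\tau$. If $h(a,b)=(a,b')$, then the first coordinates give $ab^{-1}=ab'^{-1}$. So $h$ fixes all $(a,b)$ with $\N(a)\ne0$. These elements generate $U$, and therefore $h=1$. The last claim follows from this and the proof of (ii).
\end{proof}

\section{Galois forms of mixed groups of type $\F_4$}\label{se:galois}

Let $k_s$ be a separable closure of $k$, let $\ell_s=\ell k_s$, and let $\Gamma$ be the Galois group of $k_s/k$, which is also that of $\ell_s/\ell$. Let $S$ be the split octonion algebra over $k$, and let $\bG$ be the corresponding split group. We write $S_s=S\otimes k_s$, and $C_s$, $W_s$, $U_s$, $H_s$ for the objects attached to $(S_s,\ell_s)$.

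The mixed group $F=\F_4(k_s,\ell_s)$ is the subgroup of $\bG(\ell_s)$ generated by the long root elements with parameter in $k_s$ and the short root elements with parameter in $\ell_s$. It contains $\bG(k_s)$. We use the following facts from \cite[10.3.2]{Tits74}; see also \cite[sections 3 and 4]{CD}. The group $F$ has a BN-pair of type $\F_4$. Its standard parabolic subgroups and their Levi decompositions are obtained by intersecting those of $\bG(\ell_s)$ with $F$. The residue of $F\cap\bP(\ell_s)$ is the polar space of $W_s$. Finally, the special isogeny gives a $\Gamma$-equivariant isomorphism $F\cong\F_4(\ell_s^2,k_s)$ that reverses the diagram.

A \emph{Galois form} of $\F_4(k,\ell)$ is an action of $\Gamma$ on $F$ obtained by twisting the standard action with a continuous cocycle $z\colon\Gamma\to F$. It has \emph{rank one} if some maximal parabolic subgroup $P$ is stable, while no parabolic subgroup properly contained in $P$ is stable. Any other stable proper parabolic subgroup is then opposite to $P$, since its projection to $P$ is stable. The Moufang set of the form consists of the stable proper parabolic subgroups, with the fixed points of their unipotent radicals as root groups.

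\begin{theorem}\label{th:galois}
Consider a Galois form of $\F_4(k,\ell)$ of rank one. After possibly replacing $(k,\ell)$ by $(\ell^2,k)$, its Moufang set is $\mouf(\oct,\ell)$ for an octonion algebra $\oct$ over $k$ with $W(\oct,\ell)$ anisotropic. Every such $\oct$ occurs. The group of fixed points $G=F^\Gamma$ acts faithfully on the Moufang set, and $G=G^\dagger H$.
\end{theorem}
\begin{proof}
As in \cite{CD}, we use the simple roots
\[ \alpha_1=\tfrac12(-e_1-e_2-e_3+e_4),\quad \alpha_2=e_3,\quad \alpha_3=e_2-e_3,\quad \alpha_4=e_1-e_2 . \]
After replacing $z$ by a cohomologous cocycle, $P$ is standard and $z$ takes values in $P$.

\emph{Step 1: the type of $P$.} Suppose that the Levi subgroup of $P$ omits $\alpha_2$ or $\alpha_3$. The roots with the largest coefficient of the omitted root are the long roots $e_4+e_i$, with $i\le3$ or $i\le 2$ respectively. Their root groups form a $k_s$-vector space on which $P$ acts linearly, and transitively on the lines. By Hilbert 90, some line is stable under $\Gamma$. It is a long root group, and its normalizer meets $P$ in a smaller stable parabolic subgroup, a contradiction. Using the special isogeny if necessary, we may therefore assume that $P=F\cap\bP(\ell_s)$. Write $P=M\ltimes R$ for its Levi decomposition.

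\emph{Step 2: $R=U_s$.} By Lemma~\ref{le:levi}, a split maximal torus of $\bM$ acts linearly on both coordinates of $\bU$. Its weights are $\frac12(\pm e_1\pm e_2\pm e_3+e_4)$ on the first coordinate, and $e_4$, $e_4\pm e_i$ on the subspace $S^0$ of the second. The short root groups in $\bU$ are thus $t\mapsto(0,t)$ and $t\mapsto(tv,0)$, where $v\in S$ is a weight vector, necessarily isotropic. The long ones are $t\mapsto(0,tv)$ with $v\in S^0$. So the generators of $R$ lie in $U_s$. As $R$ contains $\{0\}\times W_s$ and projects onto $C_s$, we get $R=U_s$. In particular, $M\le H_s$.

\emph{Step 3: $M$ is transitive on the anisotropic vectors of $C_s$, acting through $\varphi$.} The short roots $\pm e_1,\pm e_2,\pm e_3$ give three copies of $\mathsf{SL}_2(\ell_s)$ in $M$, which commute because the characteristic is $2$. The weights show that $C_s$ is the tensor product of their natural modules. We view its elements as pairs $(A,B)$ of $2\times2$ matrices. The norm is invariant under the monomial matrices of the three groups, so it is a non-zero multiple of the coefficient of $xy$ in $\det(xA+yB)$.

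For an anisotropic vector, this binary form is therefore separable, and it has two distinct zeros over $\ell_s$. With the first $\mathsf{SL}_2$ we arrange $\det A=\det B=0$. Then $\det(A+B)\ne0$, and with the other two we make $A$ and $B$ non-zero multiples of the matrix units $E_{11}$ and $E_{22}$. The vector is now a sum of two weight vectors, of weights $\alpha_1$ and $e_4-\alpha_1$. For $t\in\ell_s^\times$, the elements $\alpha_1^\vee(t)$ and $\alpha_2^\vee(t)$ of $M$ multiply them by $(t^2,t^{-1})$ and $(t^{-1},t)$. This proves transitivity.

By Lemma~\ref{le:lift}, the stabilizer of $1\in C_s$ in $H_s$ is $\Aut(S_s)$, which lies in $\bM(k_s)\le M$. Hence $M=H_s$.

\emph{Step 4: descent.} The group $R$ has an $M$-stable filtration by the vector spaces $\ell_s$, $W_s/\ell_s$ and $C_s$. By the additive form of Hilbert 90, we may assume that $z$ takes values in $M$. The twisted action on $C_s$ is then semilinear, so its fixed vectors span $C_s$, and one of them is anisotropic. By Step 3, we may assume that this vector is $1$. Then $z$ takes values in $\Aut(S_s)$, and $\oct=S_s^\Gamma$ is an octonion algebra over $k$. Conversely, every $\oct$ is obtained from such a cocycle.

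Now $\Gamma$ acts through the second factor of $C_s=\oct\otimes\ell_s$. So $R^\Gamma=U(\oct,\ell)$ and $M^\Gamma=H(\oct,\ell)$. The element $\tau$ commutes with $\Aut(S_s)$ and is therefore fixed. By Hilbert 90, $W_s$ has a non-zero stable totally isotropic subspace if and only if $W(\oct,\ell)$ is isotropic. So the form has rank one precisely when $W(\oct,\ell)$ is anisotropic. In that case the stable parabolic subgroups opposite to $P$ correspond to $R^\Gamma$, and the Moufang set is $\mouf(\oct,\ell)$. The stabilizer of $0$ and $\infty$ in $G$ is $H$, which acts faithfully, and $G^\dagger$ is doubly transitive. This gives the last assertion.
\end{proof}

\section{The Kneser--Tits problem}\label{se:KT}

From now on, $G=G^\dagger H$ denotes the group attached to a Moufang set $\mouf(\oct,\ell)$.

\subsection{Multipliers}

Let $\Sigma\le\ell^\times$ be the group of multipliers of similitudes of $W$. Let $\Sigma^\dagger\le\ell^\times$ be generated by $k^\times$ and the norms $\N(b)$, for $0\ne(a,b)\in U$.

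\begin{proposition}\label{pr:wh}
The group $\Sigma^\dagger$ is generated by $k^\times$ and the multipliers of the elements of $H^\dagger$, and $G/G^\dagger\cong\Sigma/\Sigma^\dagger$.
\end{proposition}
\begin{proof}
The group $H^\dagger$ is generated by the maps $\tau\mu_u$. Let $u=(a,b)\neq0$, and let $A$ be the associative $\ell$-subalgebra generated by $a$ and $b$. Represent $\infty$, and the points $(c,d)\in U$ with $c,d\in A$, by the columns $(1,0,0)^t$ and $(d,c,1)^t$, up to right multiplication by $A^\times$. Then $\tau$ and $\alpha_u$ are given by
\[ \begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&\ov a&b\\0&1&a\\0&0&1\end{pmatrix}, \]
which preserve the form $\ov{x_1}y_3+\ov{x_2}y_2+\ov{x_3}y_1$. By \eqref{eq:mu}, the matrix of $\mu_u$ is that of $\alpha_u$ multiplied on both sides by lower unitriangular matrices. So its top right entry is $b$. It interchanges $0$ and $\infty$ and preserves the form, so its bottom left entry is $\ov b^{-1}$. Hence $\mu_u(0,\lambda)=(0,\N(b)/\lambda)$ for $\lambda\in\ell^\times$. By Theorem~\ref{th:iso}, $\tau\mu_u$ lies in $H$ and has multiplier $\N(b)$.

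We have $G/G^\dagger\cong H/H^\dagger$, and the multiplier maps $H$ onto $\Sigma/k^\times$ by Theorem~\ref{th:iso}. It remains to show that an element $h\in H$ with multiplier $\nu\in k$ lies in $H^\dagger$. The map $g=\nu^{-1}\psi|_W$ is an isometry that fixes $\ell$ pointwise. If $g(x)\ne x$, then the reflection in $x+g(x)$ sends $g(x)$ to $x$ and fixes all vectors fixed by $g$. So $g$ is a product of reflections $\rho_w$ with $w\in W$. By Theorem~\ref{th:iso}(iii), $h$ is a product of the corresponding maps $h_w$ and a dilation. All of these lie in $H^\dagger$ by Lemma~\ref{le:levi}.
\end{proof}

\subsection{Small degrees}

\begin{lemma}\label{le:norm}
Let $\nu\in\ell^\times$. Suppose that $W$ is similar to $W(\oct',\ell)$ and that $\nu^2=\N(x)$ for some $x\in\oct'$. Then $\nu\in\Sigma^\dagger$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:iso} and Proposition~\ref{pr:wh}, we may assume $\oct'=\oct$. If $\T(x)=0$, then $x+\nu\in W$ is isotropic, so $\nu=x\in k$. Otherwise put $b=(x+\nu)/\T(x)$. Then $(1,b)\in U$ and $\N(b)=\nu/\T(x)$.
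\end{proof}

\begin{theorem}\label{th:pos}
If $[\ell:k]\le4$ or $[k:\ell^2]\le2$, then $G=G^\dagger$.
\end{theorem}
\begin{proof}
Let $g$ be a similitude of $W$ with multiplier $\nu$, and put $c=\nu^2$. We verify the hypothesis of Lemma~\ref{le:norm}.

If $[\ell:k]\le4$, then $\dim_kW\le10$, so the $7$-dimensional subspaces $\oct^0$ and $g(\oct^0)$ meet non-trivially. If $x=g(y)\neq0$ with $x,y\in\oct^0$, then $c=\N(xy^{-1})$.

Now let $[k:\ell^2]\le2$. As $W$ is anisotropic, $k\ne\ell^2$, so $k$ is a plane over $\ell^2$. Call $(v,v')\in W\times W$ a \emph{$c$-pair} if $\N(v')=c\N(v)$ and $\langle v,v'\rangle\ne0$. Its \emph{parameter} is $r=\N(v)/\langle v,v'\rangle\in k^\times$. In the basis $v,rv'$, the norm on the plane $kv+kv'$ is $\N(v)(x^2+xy+cr^2y^2)$. This is a multiple of the norm of the field $K_r=k(\gamma)$, where $\gamma^2+\gamma=cr^2$. Multiplication by $\gamma/r$, which has norm $c$ and trace $1/r$, shows that every non-zero vector of the plane is the first member of a $c$-pair in that plane with parameter $r$.

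\emph{Step 1: there are two orthogonal $c$-pairs.} Choose $v_1\in W\setminus\ell$. If $\langle v_1,g(v_1)\rangle=0$, compose $g$ with the reflection in a vector that is orthogonal to neither $v_1$ nor $g(v_1)$. So we may assume that $(v_1,v_1')$ is a $c$-pair, where $v_1'=g(v_1)$. The vectors $g(v_1')$ and $cv_1$ have the same norm and the same inner product with $v_1'$. If they differ, we compose $g$ with the reflection in their sum, which interchanges them and fixes $v_1'$. Now $g$ preserves $V_1=kv_1+kv_1'$, and hence $V_1^\perp$. The first argument, applied in $V_1^\perp$, gives a $c$-pair $(v_2,v_2')$ there. Let $V_2$ be its span.

\emph{Step 2: the parameters can be made equal.} For $\lambda\in\ell$, the $c$-pair $(v_i+\lambda,v_i'+\nu\lambda)$ has parameter $r_i+\lambda^2r_i/\N(v_i)$. These parameters fill an affine line in the plane $k$ over $\ell^2$, with direction $r_i/\N(v_i)$. The set $\N(V_1)$ is not contained in a one-dimensional $\ell^2$-subspace, because the bilinear form on $V_1$ takes all values in $k$. So we can choose $v_1$ in $V_1$ such that the two lines are not parallel. They then meet, and we may assume $r_1=r_2=r$. Put $K=K_r$ and $L=K\otimes\ell$, and note that $c\in\N(K)$.

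\emph{Step 3.} Let $B=\bigoplus_pKi_p$ be the octonion algebra over $k$ with $i_1^2=\N(v_1)$ and $i_2^2=\N(v_2)$. By (O2), there is an isometry $C\to B\otimes\ell$ that fixes $1$ and maps $V_1$ and $V_2$ to $Ki_1$ and $Ki_2$. The image of $W$ has the form
\[ \ell+Ki_1+Ki_2+Zi_3, \]
where $Z$ is a $2$-dimensional $k$-subspace that spans $L$ over $\ell$, and $\N(Z)\subseteq k$.

For $x,y\in\ell$, we have $\N(x+y\gamma)\in k$ if and only if $xy\in k$, that is, if and only if $x+y\gamma$ is an $\ell$-multiple of an element of $K$. Applying this to two basis vectors of $Z$ and to their sum, we get $Z=\lambda K$ for some $\lambda\in\ell^\times$. Multiplication by $\lambda$ maps the image of $W$ onto $W(\oct',\ell)$, where $\oct'$ is the $k$-algebra generated by $K$, $\lambda i_1$ and $\lambda i_2$. Since $c\in\N(K)\subseteq\N(\oct')$, we are done.
\end{proof}

\subsection{A counterexample}\label{ss:ex}

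Let $\ell_1^2\le k_1\le\ell_1$ be any pair of fields, possibly finite. With indeterminates $r,z,\nu,s_1,s_2$, put
\[ \ell_0=\ell_1(r,z,\nu),\quad k_0=k_1(r,z,\nu^2),\quad \ell=\ell_0(s_1,s_2),\quad k=k_0(s_1^2,s_2^2). \]
Then $[\ell:k]=8[\ell_1:k_1]$ and $[k:\ell^2]=4[k_1:\ell_1^2]$. So every pair of degrees not covered by Theorem~\ref{th:pos} occurs.

View $\ell$ as the field of rational functions in $s_1,s_2,z,\nu$ over $\ell_1(r)$, and order the monomials lexicographically, with the variables in this order. Let $\varepsilon\colon\ell^\times\to\Z/2$ be the parity of the exponent of $\nu$ in the leading term. This is a homomorphism with $\varepsilon(k^\times)=0$ and $\varepsilon(\nu)=1$.

Put $r_1=1$, $r_2=r$, $r_3=1+r$ and $\delta_p=r_p^2\nu^2\in k_0$. For $p=1,2,3$, let $Q_p=[\delta_p,z)$ be the quaternion algebra over $k_0$ with generators $\gamma_p,j$ and relations
\[ \gamma_p^2+\gamma_p=\delta_p,\qquad j^2=z,\qquad j\gamma_p=(\gamma_p+1)j . \]
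Since $\delta_3=\delta_1+\delta_2$, the algebra $Q_3$ is Brauer equivalent to $Q_1\otimes Q_2$. Let $N_p\le\ell_0^\times$ be the group of non-zero norms from $Q_p\otimes\ell_0$.

\begin{lemma}\label{le:Qp}
Each $Q_p\otimes\ell_0$ is a division algebra, $r_p\nu\in N_p$, and $\varepsilon(N_1\cap N_2)=0$.
\end{lemma}
\begin{proof}
Over $\ell_0$ we can replace $\gamma_p$ by $\gamma_p+r_p\nu$. The norm form becomes
\[ (x^2+xy+r_p\nu y^2)+z(x'^2+x'y'+r_p\nu y'^2), \]
and it represents $r_p\nu$. The leading monomial of $xy$ is smaller than the larger of those of $x^2$ and $\nu y^2$, and likewise for $x'y'$. The leading monomials of $x^2$, $r_p\nu y^2$, $zx'^2$ and $r_pz\nu y'^2$ are pairwise distinct modulo squares, so they cannot cancel. Hence the form is anisotropic, and an element of $N_p$ with $\varepsilon=1$ has its leading coefficient in $r_p\,\ell_1(r)^{2}$. As $r$ is not a square in $\ell_1(r)$, no such element lies in both $N_1$ and $N_2$.
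\end{proof}

Put $t=\delta_1+(\delta_1+\delta_2)/z$. The elements $\gamma_1+(t+\gamma_1)j\in Q_1$ and $\gamma_2+tj\in Q_2$ have trace $1$ and the same norm
\[ \delta_1+z(t^2+t+\delta_1)=\delta_2+zt^2 . \]
So $Q_1$ and $Q_2$ contain a common separable quadratic field $K_0$ over $k_0$. We write $Q_1=K_0\oplus K_0i_1$ and $Q_2=K_0\oplus K_0i_2$, where we can take $i_2=j$. Let $B=\bigoplus_pK_0i_p$ be the octonion algebra over $k_0$ with these values of $i_1^2$ and $i_2^2$. Its subalgebra $K_0\oplus K_0i_3$ is Brauer equivalent to $Q_1\otimes Q_2$, so we can identify it with $Q_3$.

Put $s_3=s_1s_2$, $K=K_0\otimes k$, $L_0=K_0\otimes\ell_0$, $L=K_0\otimes\ell$ and $C=B\otimes\ell$. We define
\[ \oct=K\oplus Ks_1i_1\oplus Ks_2i_2\oplus Ks_3i_3\subseteq C . \]
This is an octonion algebra over $k$ with $\oct\otimes_k\ell=C$, and $W=\ell+\sum_{p\ge1}Ks_pi_p$.

\begin{theorem}\label{th:neg}
The space $W$ is anisotropic, $\nu\in\Sigma$, and $\varepsilon(\Sigma^\dagger)=0$. Consequently $G\ne G^\dagger$.
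\end{theorem}
\begin{proof}
We write $s^n=s_1^{n_1}s_2^{n_2}$ for $n\in\Z^2$, and we order $\Z^2$ lexicographically.

\emph{Step 1: anisotropy.} After multiplication by an element of $k^\times$, a non-zero $w\in W$ is a polynomial in $s_1,s_2$ with coefficients in $B\otimes\ell_0$. Its coefficient of $s^n$ lies in $\ell_0$ if $n\in2\Z^2$, and in $\ell_0+K_0i_p$ if $s^n$ is $s_p$ times a square. So the leading coefficient lies in one of the division algebras $Q_p\otimes\ell_0$, and $\N(w)\ne0$.

\emph{Step 2: a similitude with multiplier $\nu$.} Choose $q_p\in Q_p\otimes\ell_0$ with $\N(q_p)=r_p\nu$. On the trace zero part $\ell+Li_p$ of $Q_p\otimes\ell$, define
\[ g(w)=r_p^{-1}\,\ov{q_p}\,w\,q_p . \]
This map is $\ell$-linear, sends $1$ to $\nu$, and multiplies norms by $\nu^2$. The three subspaces $\ell+Li_p$ are mutually orthogonal and meet in $\ell$. So we obtain an $\ell$-linear bijection $g$ of $C^0$ with the same properties.

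Let $w\in K_0i_p$, and let $D$ be a $k_0$-derivation of $\ell_0$, extended to $Q_p\otimes\ell_0$. Since $\ov w=w$, we have
\[ D(\ov{q_p}\,w\,q_p)=\T(\ov{q_p}\,w\,Dq_p)\in\ell_0 . \]
Hence $g(K_0i_p)\subseteq\ell_0+K_0i_p$, and so $g(W)\subseteq W$. Equality holds because $g(\ell)=\ell$ and $W/\ell$ has finite dimension. Thus $\nu\in\Sigma$.

\emph{Step 3: reduction to leading terms.} Let $0\ne(a,b)\in U$; we must show that $\varepsilon(\N(b))=0$. By Lemma~\ref{le:U}, $b=f(a)+y$ with $y\in L+\oct$ and $\T(y)=\N(a)$. Note that $f$ depends only on the subspaces $Li_p$, so it is defined over $k_0$ with respect to $B$. A dilation does not change $\varepsilon(\N(b))$, so we may assume that $a$ and $y$ are polynomials in $s_1,s_2$.

Let $n=\max(2\deg a,\deg y)$. Let $a^*$ be the term of degree $n/2$ in $a$, which is zero if $n\notin2\Z^2$, and let $y^*$ be the term of degree $n$ in $y$. Then $y^*\in L+\oct$ and $\T(y^*)=\N(a^*)$. So with $b^*=f(a^*)+y^*$, the pair $(a^*,b^*)$ is a non-zero element of $U$. By Theorem~\ref{th:constr}, $\N(b^*)\ne0$, so $\N(b^*)$ is the term of highest degree in $\N(b)$.

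We may therefore replace $(a,b)$ by $(a^*,b^*)$. If $a^*=0$, then $b^*\in W$, and $\N(b^*)\in k$. Otherwise $n\in2\Z^2$, so that $y^*\in L_0s^n$. After another dilation we have $a\in B\otimes\ell_0$ and $y\in L_0$.

\emph{Step 4: the remaining case.} Write $a=\sum a_p$ with $a_p\in L_0i_p$, and put $m=\N(a_0+a_1)\in\ell_0$. Then
\[ b=x+\ov{(a_0+a_1)}\,(a_2+a_3),\quad\text{where } x=y+\ov{a_0}\,a_1+\ov{a_2}\,a_3\in Q_1\otimes\ell_0 . \]
The second summand is orthogonal to $Q_1$ and has norm $m(m+\N(a))$. As $\T(x)=\T(y)=\N(a)$, we obtain
\[ \N(b)=\N(x)+m\T(x)+m^2=\N(x+m)\in N_1 . \]
Interchanging the indices $1$ and $2$ gives $\N(b)\in N_2$. By Lemma~\ref{le:Qp}, $\varepsilon(\N(b))=0$.

So $\nu\in\Sigma\setminus\Sigma^\dagger$, and $G\neq G^\dagger$ by Proposition~\ref{pr:wh}.
\end{proof}

\subsection{Conclusion}

The following statement combines Theorems~\ref{th:constr}, \ref{th:iso}, \ref{th:galois}, \ref{th:pos} and \ref{th:neg} with Proposition~\ref{pr:wh}.

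\begin{theorem}\label{th:main}
Let $\ell^2\le k\le\ell$ be infinite fields of characteristic $2$. For an octonion algebra $\oct$ over $k$, put $W=\ell+\oct^0$ and
\[ U=\{(a,b)\in(\oct\otimes_k\ell)^2\mid \N(a)=\T(b),\ Db+\ov a\,Da\in\ell\text{ for all }D\in\operatorname{Der}_k(\ell)\}, \]
with $(a,b)+(c,d)=(a+c,\,b+d+\ov ca)$ and $\tau(a,b)=(ab^{-1},b^{-1})$.
\begin{compactenum}[\rm(i)]
\item The map $\tau$ is defined on all of $U\setminus\{0\}$ if and only if $W$ is anisotropic. In that case, $\mouf(\oct,\ell)=\mouf(U,\tau)$ is a Moufang set.
\item The Moufang sets of the rank one Galois forms of $\F_4(k,\ell)$ are exactly those given by {\rm(i)} for the pairs $(k,\ell)$ and $(\ell^2,k)$.
\item Two Moufang sets as in {\rm(i)} are isomorphic if and only if their spaces $W$ are semisimilar. The stabilizer of $0$ and $\infty$ in $\Aut\mouf(\oct,\ell)$, modulo the group $\ell^\times$ of dilations, is the group of semisimilitudes of $W$ modulo $k^\times$.
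\item Let $G$ be the group of fixed points of the Galois form. Then $G/G^\dagger\cong\Sigma/\Sigma^\dagger$ is an elementary abelian $2$-group. It is trivial if $[\ell:k]\le4$ or $[k:\ell^2]\le2$. For every other pair of degrees, finite or infinite, there is an example with these degrees in which it is non-trivial.
\end{compactenum}
\end{theorem}

\section{Embeddings in algebraic Moufang sets of type $\F_4$}\label{se:alg}

Callens and De Medts ask whether every $\mouf(\oct,\ell)$ embeds in an algebraic Moufang set of type $\F_4$, and they note that this is a question about the anisotropy of $C$ \cite[Remark 7.1]{CD}. We include a proof of this reformulation.

\begin{proposition}
The Moufang set $\mouf(\oct,\ell)$ embeds in an algebraic Moufang set of type $\F_4$ if and only if $C$ is a division algebra.
\end{proposition}
\begin{proof}
If $C$ is a division algebra, then the inclusion $U\le\bU(\ell)$ gives an embedding. Otherwise, Lemma~\ref{le:U} gives $u=(a,b)\in U$ with $a\ne0$ and $\N(a)=0$. Then $u+u=(0,\N(a))=0$, so $u$ is a non-central involution. In a root group of an algebraic Moufang set of type $\F_4$, every involution is central: by the formulas of \cite{DVM}, the characteristic must be $2$, and the first coordinate must have norm $0$ and hence vanish. So $U$ does not embed in such a group.
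\end{proof}

Hoffmann \cite{Hof} found octonion division algebras over a field $k$ that are split by a purely inseparable biquadratic extension $\ell$, but by no quadratic subextension. For these, $W$ is anisotropic, since a non-zero isotropic vector $\lambda+y$ would make $k(\lambda)$ a splitting field. So the answer to the question is negative. The examples of section~\ref{ss:ex} do not embed either: $i_2^2=z$ is a norm from $Q_1$, so $B$ and $C$ are split.

\begin{remark}
We have shown that $G/G^\dagger$ is non-trivial in section~\ref{ss:ex}, but we have not determined its order. It would be interesting to know which elementary abelian $2$-groups occur as $G/G^\dagger$.
\end{remark}

\end{document}
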